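\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal upper bounds on the second derivative of the quenched pressure in spin-glass models: how far the Griffiths second inequality can fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For spin glasses with symmetric disorder, the natural counterpart of the Griffiths second inequality states that the mixed second derivative of the quenched pressure with respect to two disorder strengths is non-positive. This is false in general, and Okuyama and Ohzeki proved a positive upper bound in its place. In this study, we compute the average over the signs of two interactions in closed form and derive upper bounds with optimal coefficients. In every model, the new bound is at most $\sqrt2-1$ times the previous one. We also determine the exact supremum of the derivative over all models for binary interactions, and its low-temperature asymptotics for continuous ones. Finally, we show that for Gaussian pair interactions the bound can be replaced by zero, for all strengths, precisely on the graphs with no $K_4$ minor.
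\end{abstract}

\section{Introduction}

Much of the rigorous theory of ferromagnets rests on the two Griffiths inequalities~\cite{Griffiths}, and it is natural to ask what remains of them in spin glasses. The first has a counterpart for centered interactions~\cite{CG,CL}. Counterparts of the second are known on the Nishimori line~\cite{MNC,Kitatani} and, for symmetric distributions, on a ring~\cite{CU}. Contucci and Lebowitz~\cite{CL} asked about general lattices. However, Contucci, Unguendoli and Vernia~\cite{CUV} gave a counterexample with binary interactions, together with numerical evidence of violations for Gaussian ones. They left open which geometries give a definite sign.

Okuyama and Ohzeki~\cite{OO3} took a quantitative approach. Building on inequalities for the local energy~\cite{KNA,OO1,OO2}, they bounded the possible violation for all symmetric distributions, and posed the problem of tightening the bound. To our knowledge, it has not been improved since.

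In this study, we replace their use of the inequality of arithmetic and geometric means by an exact formula. Their bound is a sum of two terms. We show that either term alone suffices, with a smaller coefficient, and we find the best possible coefficient. We then obtain sharp bounds that depend only on the distributions of the two interactions. We also answer the geometric question of Ref.~\cite{CUV} for Gaussian interactions of arbitrary strengths. The positive half of that answer applies a unimodality lemma of Pei~\cite{Pei}. The negative half is a new analytic counterexample.

Section 2 introduces the model and the known bound. Section 3 contains five lemmas. In Sec.~4 we prove the optimal bounds and characterize the graphs on which the bound is zero. We conclude in Sec.~5.

\section{Random Ising model and weak Griffiths second inequality}

Let $V$ be a finite set of Ising spins, and let
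\begin{equation}
H=-\sum_{A\subset V}\lambda_AJ_A\sigma_A,\qquad \sigma_A=\prod_{i\in A}\sigma_i .
\end{equation}
The strengths $\lambda_A$ are positive, and the $J_A$ are independent with $\E|J_A|<\infty$. We write $\av{\cdot}$ for the thermal average at inverse temperature $\beta>0$, $\E$ for the average over the interactions, and $P=\E\log\mathrm{Tr}\,e^{-\beta H}$ for the quenched pressure.

Fix $B\ne C$. Throughout, $J_B$ and $J_C$ have symmetric distributions. As in Ref.~\cite{OO3}, the other interactions are arbitrary unless stated otherwise, and may be non-random. We study
\begin{equation}
\Delta_{BC}=\frac1{\beta^2}\frac{\partial^2P}{\partial\lambda_B\partial\lambda_C}
=\E\big[J_BJ_C(\av{\sigma_B\sigma_C}-\av{\sigma_B}\av{\sigma_C})\big].
\end{equation}
The counterpart of the Griffiths second inequality is the statement $\Delta_{BC}\le0$. For standard Gaussian $J_B$, integration by parts gives
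\begin{equation}\label{eq:ibp}
\Delta_{BC}=-\lambda_B\frac{\partial Q_B}{\partial\lambda_C},\qquad Q_B=\E\big[\av{\sigma_B}^2\big],
\end{equation}
so the statement says that the overlap $Q_B$ is non-decreasing in $\lambda_C$.

Put
\begin{equation}
x=\beta\lambda_B|J_B|,\qquad y=\beta\lambda_C|J_C|,\qquad
\cE_B=J_B\big(\tanh(\beta\lambda_BJ_B)-\av{\sigma_B}\big),
\end{equation}
and define $\cE_C$ in the same way. Thus $\cE_B$ compares the local energy with that of an isolated interaction, and $\E[\cE_B]\ge0$~\cite{KNA}. The bound of Okuyama and Ohzeki~\cite{OO3} reads
\begin{equation}\label{eq:old}
\Delta_{BC}\le \E\big[|J_C|\coth(2y)\,\cE_B\big]+\E\big[|J_B|\coth(2x)\,\cE_C\big].
\end{equation}
Samples with $J_BJ_C=0$ do not contribute to $\Delta_{BC}$, and we give them no weight in any of the bounds.

A supremum ``over all models'' will mean that $\beta$, $\lambda_B$, $\lambda_C$ and the distributions of $J_B,J_C$ are fixed, while everything else varies.

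\section{Lemmas for averages over the interactions}

For the first three lemmas, we fix $x,y>0$ and all interactions other than $J_B,J_C$. The signs $\epsilon$ of $J_B$ and $\eta$ of $J_C$ are then independent and uniform. A bar denotes the average over their four values.

Let $p_{\sigma\tau}$ be the probability that $(\sigma_B,\sigma_C)=(\sigma,\tau)$ in the system with $J_B$ and $J_C$ removed. Up to a common factor, the four partition functions are
\begin{equation}\label{eq:W}
W_{\epsilon\eta}=\sum_{\sigma,\tau=\pm1}p_{\sigma\tau}\,e^{\epsilon x\sigma+\eta y\tau}.
\end{equation}
We define $F,\mu,\nu,\delta$ by
\begin{equation}\label{eq:coord}
\log W_{\epsilon\eta}=F+\tfrac12(\epsilon\mu+\eta\nu+\epsilon\eta\delta).
\end{equation}
The quantities of interest are
\[
G=\overline{\epsilon\eta(\av{\sigma\tau}-\av\sigma\av\tau)},\qquad
d_B=\tanh x-\overline{\epsilon\av\sigma},\qquad
d_C=\tanh y-\overline{\eta\av\tau}.
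\]
They satisfy
\begin{equation}\label{eq:reduce}
\Delta_{BC}=\E\big[|J_BJ_C|\,G\big],\qquad \overline{\cE_B}=|J_B|d_B,\qquad \overline{\cE_C}=|J_C|d_C .
\end{equation}

Our first result expresses them in closed form. Ratios of partition functions with reversed interactions were already used in Ref.~\cite{OO3}. Here we evaluate their averages exactly.

\begin{lemma}\label{lem:exact}
We have
\begin{gather}
d_B=\frac{\cosh\mu\cosh\delta-1}{\sinh2x},\qquad d_C=\frac{\cosh\nu\cosh\delta-1}{\sinh2y},\label{eq:d}\\
g:=G\sinh2x\sinh2y=2\sinh\delta\,(\sinh\mu\sinh\nu\cosh\delta-\cosh\mu\cosh\nu\sinh\delta).\label{eq:g}
\end{gather}
A triple $(\mu,\nu,\delta)$ arises from a probability vector $p$ if and only if the four numbers
\begin{equation}
T_{\sigma\tau}=\tanh\Big(x+\frac{\sigma\mu}2\Big)\tanh\Big(y+\frac{\tau\nu}2\Big)+\sigma\tau\tanh\frac\delta2
\end{equation}
are non-negative. In that case $p_{\sigma\tau}=0$ exactly when $T_{\sigma\tau}=0$, and
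\begin{equation}\label{eq:range}
|\mu|+|\delta|\le2x,\qquad |\nu|+|\delta|\le2y .
\end{equation}
\end{lemma}

\begin{proof}
In the sample with signs $(\epsilon,\eta)$,
\begin{equation}\label{eq:ratio}
\cosh2x-\epsilon\av\sigma\sinh2x=\av{e^{-2\epsilon x\sigma}}=\frac{W_{-\epsilon,\eta}}{W_{\epsilon\eta}}=e^{-\epsilon\mu-\epsilon\eta\delta}.
\end{equation}
The sign average of the right-hand side is $\cosh\mu\cosh\delta$. Since $\tanh x=(\cosh2x-1)/\sinh2x$, this gives $d_B$. The left-hand side lies in $[e^{-2x},e^{2x}]$, which gives the first inequality in \eqref{eq:range}. The statements for $d_C$ and $\nu$ follow in the same way.

Next, the thermal covariance of $e^{-2\epsilon x\sigma}$ and $e^{-2\eta y\tau}$ is
\begin{align*}
\epsilon\eta\sinh2x\sinh2y\,(\av{\sigma\tau}-\av\sigma\av\tau)
&=\frac{W_{-\epsilon,-\eta}}{W_{\epsilon\eta}}-\frac{W_{-\epsilon,\eta}W_{\epsilon,-\eta}}{W_{\epsilon\eta}^2}\\
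&=e^{-\epsilon\mu-\eta\nu}(1-e^{-2\epsilon\eta\delta}).
\end{align*}
Averaging over the signs, we find
\begin{equation}\label{eq:g2}
g=\sinh\mu\sinh\nu\sinh2\delta-\cosh\mu\cosh\nu\,(\cosh2\delta-1),
\end{equation}
which is Eq.~\eqref{eq:g}.

Finally, the matrix $(e^{\epsilon x\sigma})$ has inverse $(\epsilon\sigma e^{\epsilon x\sigma}/2\sinh2x)$. With $X=\sigma x+\mu/2$ and $Y=\tau y+\nu/2$, inverting Eq.~\eqref{eq:W} gives
\[
p_{\sigma\tau}=\frac{e^F\sigma\tau\,\overline{\epsilon\eta\,e^{\epsilon X+\eta Y+\epsilon\eta\delta/2}}}{\sinh2x\sinh2y}
=\frac{e^F\cosh X\cosh Y\cosh(\delta/2)}{\sinh2x\sinh2y}\,T_{\sigma\tau}.
\]
Hence $p\ge0$ if and only if all $T_{\sigma\tau}\ge0$. The normalization of $p$ only fixes $F$.
\end{proof}

In particular, $d_B,d_C\ge0$, and $G>0$ if and only if $\tanh\delta$ lies strictly between $0$ and $\tanh\mu\tanh\nu$.

Our second result compares $G$ with $d_B$ and $d_C$. Define
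\begin{equation}\label{eq:kappa}
\kappa(y)=\frac{2\tanh2y}{1+\sqrt{1+\tanh^22y}} .
\end{equation}

\begin{lemma}\label{lem:kappa}
For every $p$,
\begin{equation}
G\le\kappa(y)\,d_B,\qquad G\le\kappa(x)\,d_C,\qquad G\le2\,d_Bd_C .
\end{equation}
For all $x,y>0$ and each of these inequalities, the ratio of the two sides tends to one along a sequence of strictly positive vectors $p$.
\end{lemma}

\begin{proof}
Let
\[
k=k(\nu)=2\big(\sqrt{\cosh2\nu}-\cosh\nu\big)=\kappa(|\nu|/2)\sinh|\nu| .
\]
This function increases with $|\nu|$ and satisfies
\begin{equation}\label{eq:quad}
k^2+4k\cosh\nu=4\sinh^2\nu .
\end{equation}
Write $c=\cosh\delta$ and $s=\sinh\delta$. By Eq.~\eqref{eq:g},
\[
kc\cosh\mu-g=a\cosh\mu-b\sinh\mu,\qquad a=kc+2s^2\cosh\nu,\quad b=2sc\sinh\nu .
\]
Using Eq.~\eqref{eq:quad}, we obtain
\begin{align*}
a^2-b^2&=k^2+s^2\big[k^2+4kc\cosh\nu+4s^2-4\sinh^2\nu\big]\\
&=k^2+4s^2\big[k(c-1)\cosh\nu+s^2\big]\ge k^2 .
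\end{align*}
Since $a\ge0$, it follows that $a\cosh\mu-b\sinh\mu\ge\sqrt{a^2-b^2}\ge k$. Together with \eqref{eq:range}, this yields
\[
g\le k(\nu)(\cosh\mu\cosh\delta-1)\le k(2y)(\cosh\mu\cosh\delta-1).
\]
Dividing by $\sinh2x\sinh2y$ gives the first inequality. The second follows by exchanging $B$ and $C$.

For the third, put $a'=\cosh\mu\cosh\nu$ and $b'=\sinh\mu\sinh\nu$, so that $a'^2-b'^2\ge1$. Equation~\eqref{eq:g2} gives
\[
g\le a'-\sqrt{a'^2-b'^2}\le\frac{b'^2}{a'+1}\le2(\cosh\mu-1)(\cosh\nu-1).
\]
The last step uses $(\cosh\mu+1)(\cosh\nu+1)\le2(a'+1)$. Now apply Eq.~\eqref{eq:d} and $\cosh\delta\ge1$.

To prove sharpness, fix $0<\nu<2y$, set $r=2\sinh\nu/k(\nu)$ and $\mu=r\delta$, and let $\delta\to0$. All $T_{\sigma\tau}$ are positive for small $\delta$, and by Eq.~\eqref{eq:quad},
\[
\frac G{d_B}\to\frac{4(r\sinh\nu-\cosh\nu)}{(1+r^2)\sinh2y}=\frac{k(\nu)}{\sinh2y}.
\]
The limit tends to $\kappa(y)$ as $\nu\to2y$. The second inequality is treated symmetrically. For the third, take $\mu=\nu=t$ and $\delta=t^2/2$ with $t\to0$. Again all $T_{\sigma\tau}$ are eventually positive, while $g\sim t^4/2$ and $(\cosh\mu\cosh\delta-1)^2\sim t^4/4$.
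\end{proof}

Our third result identifies the largest possible value of $G$. With $c_\pm=\cosh2(x\pm y)$, define
\begin{equation}\label{eq:U}
U(x,y)=\max_{w\ge1}\frac{(c_+-c_-)\big[w^3-(c_+c_-+2)w-c_+-c_-\big]}{(w+c_+)^2(w+c_-)^2}.
\end{equation}

\begin{lemma}\label{lem:max}
We have $\max_pG=U(x,y)$ and
\begin{equation}
0<U(x,y)<\tfrac14\tanh2x\tanh2y .
\end{equation}
Moreover, $U(x,y)\to1/4$ as $x,y\to\infty$.
\end{lemma}

\begin{proof}
First suppose that $p_{+-}=p_{-+}=0$ and $p_{\sigma\sigma}\propto e^{h\sigma}$. With $w=\cosh2h$,
\begin{equation}\label{eq:diag}
G=\overline{\epsilon\eta\sech^2(h+\epsilon x+\eta y)}=\frac{1+wc_+}{(w+c_+)^2}-\frac{1+wc_-}{(w+c_-)^2}.
\end{equation}
This is the rational function in Eq.~\eqref{eq:U}. It is positive for large $w$ and vanishes at infinity, so $U$ is well defined and positive.

Now let $p$ maximize the continuous function $G$ on the simplex. Reversing $\sigma$ changes the signs of $\mu$ and $\delta$, and reversing $\tau$ changes those of $\nu$ and $\delta$. Neither operation changes $G$, so we may assume $\mu,\nu\ge0$. Since $G>0$, we then have $0<\tanh\delta<\tanh\mu\tanh\nu$. Consequently
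\[
\frac{\partial g}{\partial\mu}=\sinh2\delta\cosh\mu\cosh\nu\,(\tanh\nu-\tanh\mu\tanh\delta)>0,
\]
and likewise $\partial g/\partial\nu>0$.

By \eqref{eq:range}, $\mu<2x$ and $\nu<2y$. Hence $T_{++}$ and $T_{--}$ are positive, and $T_{+-}$ increases with $\mu$. If $T_{-+}$ were positive, a small increase of $\mu$ would keep all four numbers non-negative and would increase $G$. Therefore $p_{-+}=0$. Varying $\nu$ shows in the same way that $p_{+-}=0$. The maximizer is thus of the form already treated.

For the upper estimate, put $\Sigma=c_++c_-$. The numerator in Eq.~\eqref{eq:U} is less than $(c_+-c_-)w^3$, and the denominator exceeds $w^2(w+\Sigma)^2\ge4\Sigma w^3$. Hence
\[
U<\frac{c_+-c_-}{4\Sigma}=\frac14\tanh2x\tanh2y .
\]
Finally, for $h=x+y$, Eq.~\eqref{eq:diag} tends to $1/4$ as $x,y\to\infty$.
\end{proof}

The last two lemmas concern pair interactions. Two couplings in parallel combine into $K+K'$, and two in series into
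\[
K\star K'=\artanh(\tanh K\tanh K').
\]
A distribution is \emph{symmetric unimodal} if it is a mixture of uniform distributions on intervals $[-a,a]$ with $a\ge0$. Equivalently, apart from a possible atom at zero, it has an even density that is non-increasing on $(0,\infty)$. We write $\preceq$ for the stochastic order.

The following lemma is not new. Its statements on sums are classical~\cite{Birnbaum,DJ}, and closure under $\star$ is Lemma 6.1 of Pei~\cite{Pei}, who used these facts on the Migdal--Kadanoff lattice. We include a proof for completeness.

\begin{lemma}\label{lem:uni}
If $S,S'$ are independent and symmetric unimodal, then $S+S'$ and $S\star S'$ are symmetric unimodal. If $K,K'$ are independent of $S$ and $|K|\preceq|K'|$, then $|K+S|\preceq|K'+S|$ and $|K\star S|\preceq|K'\star S|$.
\end{lemma}

\begin{proof}
By mixing, it suffices to take $S$ and $S'$ uniform on $[-a,a]$ and $[-b,b]$ with $a,b>0$. The sum has a trapezoidal density. The decreasing function $\ell(k)=\log\coth k$ satisfies $|\ell'|=2\sinh\ell$ and $\ell(|S\star S'|)=\ell(|S|)+\ell(|S'|)$. Put $\alpha=\ell(a)$, $\gamma=\ell(b)$ and $z=\ell(k)$. The density of $|S\star S'|$ at $k$ vanishes for $z\le\alpha+\gamma$, and otherwise equals
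\[
\frac{\sinh z}{2ab}\int_\alpha^{z-\gamma}\frac{dt}{\sinh t\,\sinh(z-t)}
=\frac1{2ab}\log\frac{\sinh(z-\alpha)\sinh(z-\gamma)}{\sinh\alpha\sinh\gamma}.
\]
This increases with $z$, so it decreases with $k$. The comparisons hold because $\Pr(|k+S|>r)$ and $|k\star S|$ are even in $k$ and non-decreasing in $|k|$.
\end{proof}

Our last lemma shows that Gaussian interactions violate monotonicity already on the complete graph $K_4$.

\begin{lemma}\label{lem:K4}
Consider $K_4$ with standard Gaussian interactions, $B=\{1,2\}$ and $C=\{3,4\}$. Let $\lambda_B=0$, $\beta\lambda_C=\lambda$, and $\beta\lambda_A=s/\sqrt2$ on the other four edges. If $s$ is large enough, then $Q_B$ is not a non-decreasing function of $\lambda$.
\end{lemma}

\begin{proof}
Write $K_A=\beta\lambda_AJ_A$. By spin-flip symmetry we may fix $\sigma_3=1$ and write $\sigma_4=\tau$. Spins 1 and 2 then feel the fields $\xi_\tau=K_{13}+\tau K_{14}$ and $\zeta_\tau=K_{23}+\tau K_{24}$. The four variables $\xi_\pm,\zeta_\pm$ are independent $N(0,s^2)$. Put
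\[
m_\tau=\tanh\xi_\tau\tanh\zeta_\tau,\qquad L_\tau=\log(\cosh\xi_\tau\cosh\zeta_\tau),\qquad h=\tfrac12(L_+-L_-).
\]
Then $\av\tau=\tanh(K_C+h)$ and $\av{\sigma_B}=\av{m_\tau}$, so that
\[
\av{\sigma_B}^2=\frac{m_+^2+m_-^2}2+\frac{m_+^2-m_-^2}2\tanh(K_C+h)-\frac{(m_+-m_-)^2}4\sech^2(K_C+h).
\]
The first term has mean $q^2$, where $q=\E\tanh^2\xi$ and $\xi\sim N(0,s^2)$.

Averaging over $K_C$ alone and letting $\lambda\to\infty$, we have
\begin{align*}
\sqrt{2\pi}\,\lambda\,\E_C\tanh(K_C+h)&=\int_0^\infty e^{-t^2/2\lambda^2}[\tanh(t+h)-\tanh(t-h)]\,dt\to2h,\\
\sqrt{2\pi}\,\lambda\,\E_C\sech^2(K_C+h)&\to2 .
\end{align*}
The two expressions are bounded in modulus by $2|h|$ and $2$. The pairs $(m_\pm,L_\pm)$ are independent and identically distributed, with $\E m_\pm=0$. Dominated convergence therefore gives
\begin{align}
\lim_{\lambda\to\infty}\sqrt{2\pi}\,\lambda\,(Q_B-q^2)
&=\E\big[(m_+^2-m_-^2)h\big]-\tfrac12\E\big[(m_+-m_-)^2\big]\nonumber\\
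&=2q\Cov(\tanh^2\xi,\log\cosh\xi)-q^2.\label{eq:limit}
\end{align}
The covariance equals $\E[\sech^2\xi]\,\E[\log\cosh\xi]-\E[\sech^2\xi\log\cosh\xi]$. As $s\to\infty$,
\[
\E\sech^2\xi\sim\frac2{\sqrt{2\pi}\,s},\qquad \E\log\cosh\xi\sim s\sqrt{\frac2\pi},\qquad \E[\sech^2\xi\log\cosh\xi]\to0 .
\]
Since also $q\to1$, the right-hand side of Eq.~\eqref{eq:limit} tends to $4/\pi-1>0$. For large fixed $s$, the function $Q_B$ thus approaches its limit $q^2$ strictly from above as $\lambda\to\infty$.
\end{proof}

\section{Upper bounds on the second derivative in spin-glass models}

We now apply the lemmas to $\Delta_{BC}$. For the optimality statements, we need to realize a prescribed vector $p$ in a model.

Take $V=\{1,2,3,4\}$, $B=\{1\}$ and $C=\{2\}$, with non-random couplings on $\{1,2\}$, $\{1,3\}$, $\{3\}$, $\{2,4\}$ and $\{4\}$. Summing over $\sigma_3$ produces the field $K_{13}\star K_3$ on $\sigma_1$, which can take any real value. The same holds for $\sigma_4$ and $\sigma_2$. Thus these \emph{four-spin models} realize every $p_{\sigma\tau}\propto e^{h\sigma+h'\tau+K\sigma\tau}$, that is, every strictly positive $p$.

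\subsection{Optimal weak Griffiths second inequality}

\begin{theorem}\label{th:main}
For symmetric $J_B,J_C$ and arbitrary other interactions,
\begin{equation}\label{eq:main}
\Delta_{BC}\le\min\Big\{\E\big[|J_C|\,\kappa(y)\,\cE_B\big],\ \E\big[|J_B|\,\kappa(x)\,\cE_C\big],\ 2\,\E\big[\overline{\cE_B}\;\overline{\cE_C}\big]\Big\},
\end{equation}
where $\kappa$ is given by Eq.~\eqref{eq:kappa}. The function $\kappa$ cannot be lowered at any point, and the constant $2$ cannot be lowered. More precisely, let $J_B,J_C=\pm1$ and fix any $\beta,\lambda_B,\lambda_C$. For each of the three bounds, the ratio of $\Delta_{BC}$ to that bound has supremum one over the four-spin models.
\end{theorem}

\begin{proof}
Multiply the inequalities of Lemma~\ref{lem:kappa} by $|J_BJ_C|$, take the expectation, and use Eq.~\eqref{eq:reduce}. In a four-spin model with $J_B,J_C=\pm1$, the quantities $x$, $y$ and $p$ are non-random, and $p$ is any strictly positive vector. Optimality therefore follows from the last statement of Lemma~\ref{lem:kappa}.
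\end{proof}

\begin{corollary}\label{cor:compare}
In every model, the right-hand side of \eqref{eq:main} is at most $\sqrt2-1$ times the right-hand side of \eqref{eq:old}.
\end{corollary}

\begin{proof}
We have
\begin{equation}\label{eq:gain}
\frac{\kappa(y)}{\coth2y}=2\Big(\sqrt{1+\tanh^22y}-1\Big)<2(\sqrt2-1).
\end{equation}
Since $d_B,d_C\ge0$, each of the first two bounds in \eqref{eq:main} is at most $2(\sqrt2-1)$ times the corresponding term of \eqref{eq:old}. The smaller of those two terms is at most half of their sum.
\end{proof}

\begin{remark}
\textup{For weak randomness the gain is unbounded, because $\kappa(y)\sim2y$ whereas $\coth2y\sim1/(2y)$.}
\end{remark}

\subsection{Bounds independent of all other interactions}

The bounds \eqref{eq:old} and \eqref{eq:main} still contain thermal averages. The next one involves only the distributions of $J_B$ and $J_C$, as does the bound of Ref.~\cite{KNA} on the first derivative.

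\begin{theorem}\label{th:universal}
For symmetric $J_B,J_C$ and arbitrary other interactions,
\begin{equation}\label{eq:universal}
\begin{split}
\Delta_{BC}&\le\E\big[|J_BJ_C|\,U(x,y)\big]\\
&\le\frac14\,\E\big[J_B\tanh(2\beta\lambda_BJ_B)\big]\,\E\big[J_C\tanh(2\beta\lambda_CJ_C)\big].
\end{split}
\end{equation}
For $J_B,J_C=\pm1$, the supremum of $\Delta_{BC}$ over all models is exactly $U(\beta\lambda_B,\beta\lambda_C)$. The constant $1/4$ is optimal.
\end{theorem}

\begin{proof}
The inequalities follow from Lemma~\ref{lem:max}, Eq.~\eqref{eq:reduce} and the independence of $J_B$ and $J_C$. The maximizing $p$ is a limit of strictly positive vectors, so the four-spin models approach the value $U$. Letting $\beta\to\infty$ shows that $1/4$ is optimal.
\end{proof}

None of the preceding bounds needs to vanish as $\beta\to\infty$. For continuous distributions, however, $\Delta_{BC}$ is at most of order $1/\beta$, and the coefficient can be found exactly.

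\begin{theorem}\label{th:lowT}
Suppose that $\lambda_BJ_B$ and $\lambda_CJ_C$ have even densities $\rho_B$ and $\rho_C$, and that $f_B(t)=t\rho_B(t)$ and $f_C(t)=t\rho_C(t)$ are bounded and continuous. Put
\[
I(u)=\int_0^uf_B(t)f_C(u-t)\,dt,\qquad M=\sup_{u>0}I(u)<\infty .
\]
Then, in every model and at every temperature,
\begin{equation}
\Delta_{BC}\le\frac{2M}{\beta\lambda_B\lambda_C}.
\end{equation}
The supremum of $\Delta_{BC}$ over all models is asymptotic to this bound as $\beta\to\infty$.
\end{theorem}

\begin{proof}
Condition on the other interactions. At $\lambda_BJ_B=t$ and $\lambda_CJ_C=t'$, the truncated correlation is
\[
R(t,t')=\frac{4(p_{++}p_{--}-p_{+-}p_{-+})}{\big(\sum_{\sigma,\tau}p_{\sigma\tau}e^{\beta(t\sigma+t'\tau)}\big)^2},
\]
and the conditional contribution to $\lambda_B\lambda_C\Delta_{BC}$ is $\iint f_B(t)f_C(t')R(t,t')\,dt\,dt'$. Reversing $\sigma$ and $t$ if necessary, we may assume that the numerator of $R$ is positive, since there is nothing to prove if it vanishes.

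Dropping $p_{+-}$ and $p_{-+}$ gives $0\le R\le\sech^2(h+\beta t+\beta t')$, where $e^{2h}=p_{++}/p_{--}$. The region $tt'<0$ contributes negatively. Hence the double integral is at most
\[
\int_0^\infty I(u)\big[\sech^2(h+\beta u)+\sech^2(h-\beta u)\big]\,du\le\frac{2M}\beta .
\]

For sharpness, fix $u>0$ and take the four-spin model with $p_{--}\propto e^{\beta u}$ and the other three entries proportional to $e^{-\beta u}$. Substituting $t'=u-t+z/\beta$, we obtain
\[
R=\frac{1-e^{-2\beta u}}{\big[\cosh z+e^{-\beta u}\cosh(\beta(2t-u)-z)\big]^2}\le\sech^2z .
\]
As $\beta\to\infty$, this tends to $\sech^2z$ for $0<t<u$ and to zero for $t\notin[0,u]$. Since $f_B$ is integrable and $f_C$ is bounded and continuous, dominated convergence gives $\beta\lambda_B\lambda_C\Delta_{BC}\to2I(u)$. Taking the supremum over $u$ completes the proof.
\end{proof}

\subsection{Graphs on which the upper bound is zero}

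We finally consider pair interactions on the edges of a finite graph $\Gamma$, without fields.

We use a standard fact about series-parallel graphs~\cite{Duffin,Eppstein}. If a 2-connected graph has no $K_4$ minor and $\{i,j\}$ is any of its edges, then the graph with that edge removed can be built from single edges by series and parallel compositions, with terminals $i$ and $j$.

\begin{theorem}\label{th:graph}
For any $\beta>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ has no $K_4$ minor.
\item[(b)] $\Delta_{BC}\le0$ for all edges $B\ne C$, all strengths, and all symmetric unimodal distributions of the interactions.
\item[(c)] $\Delta_{BC}\le0$ for all edges $B\ne C$ and all strengths, when the interactions are standard Gaussian.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Up to a constant, the partition function factorizes over the blocks of $\Gamma$. Thus $\Delta_{BC}=0$ unless $B$ and $C$ lie in one block, and we may assume that $\Gamma$ is 2-connected.

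Summing over all spins except the endpoints of $B$ gives $\av{\sigma_B}=\tanh(\beta\lambda_BJ_B+K)$. Here $K$ is built from the couplings $\beta\lambda_AJ_A$ with $A\ne B$, each used once, by the operations $+$ and $\star$. Follow this construction starting from the edge $C$. At each step, the current coupling is combined with an independent one that does not involve $C$, and the latter is symmetric unimodal by Lemma~\ref{lem:uni}. The comparisons in that lemma then show that $|K|$ is stochastically non-decreasing in $\lambda_C$.

Averaging over the sign of $J_B$, we have
\[
\frac1\beta\frac{\partial P}{\partial\lambda_B}=\E\big[J_B\av{\sigma_B}\big]=\E\left[\frac{|J_B|\sinh2x}{\cosh2x+\cosh2K}\right].
\]
The integrand is non-increasing in $|K|$, so this derivative is non-increasing in $\lambda_C$. This proves (b), and (c) is a special case.

Now assume (c), and suppose that $\Gamma$ has a $K_4$ minor. Then $\Gamma$ contains four vertex-disjoint trees and six further edges, one joining each pair of trees. Choose $B$ and $C$ among these six edges so that they are opposite in the minor. By Eq.~\eqref{eq:ibp}, $Q_B$ is non-decreasing in $\lambda_C$ for all positive strengths. This property survives pointwise limits in the other strengths.

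Send the strengths of the tree edges to infinity. Send $\lambda_B$ to zero, together with the strengths of all edges outside the trees and the six joining edges. Each tree freezes into one of its two ground states and acts as a single spin. The joining interactions are multiplied by signs that depend only on the tree interactions, so they remain independent standard Gaussians. By bounded convergence, $Q_B$ tends to the corresponding function on $K_4$, whose remaining strengths are arbitrary. This contradicts Lemma~\ref{lem:K4}.
\end{proof}

As an illustration, take the example examined in Refs.~\cite{CUV,OO3}: a ring of six spins with the extra edge $\{2,5\}$, with $B=\{1,2\}$, $C=\{2,3\}$, $\beta=1$ and all strengths equal to $\lambda$. For $J_A=\pm1$, the two terms of \eqref{eq:old} are equal by reflection symmetry. By Eq.~\eqref{eq:gain}, the first bound in \eqref{eq:main} is then exactly
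\[
\sqrt{1+\tanh^22\lambda}-1\le\min\{2\lambda^2,\sqrt2-1\}
\]
times the previous bound. In this binary model, $\Delta_{BC}$ becomes positive near $\lambda=0.695$~\cite{CUV}. The graph has no $K_4$ minor, so by Theorem~\ref{th:graph} this change of sign does not occur for Gaussian interactions, at any $\lambda$.

\section{Conclusions}

We have put the weak Griffiths second inequality of Ref.~\cite{OO3} into a form with optimal coefficients. Each of its two terms bounds $\Delta_{BC}$ by itself, with $\coth2y$ replaced by the smallest admissible function $\kappa(y)$. We have also determined how large the violation of $\Delta_{BC}\le0$ can be. The answer is exact at every temperature for binary $J_B,J_C$, and asymptotically exact at low temperature for the continuous distributions of Theorem~\ref{th:lowT}. For Gaussian pair interactions of arbitrary strengths, a violation occurs precisely when the graph has a $K_4$ minor.

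Some questions remain. Our optimality statements refer to the full class of models of Ref.~\cite{OO3}, and smaller coefficients may hold when all interactions are symmetric. Also, the counterexample on $K_4$ uses unequal strengths. It does not decide the sign of $\Delta_{BC}$ for the Edwards--Anderson model with identically distributed interactions on a regular lattice.

\end{document}
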